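\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
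\newcommand{\SigmaX}{\bSigma_{\bx}}
\newcommand{\Stri}{\widehat{\bSigma}^{\triangle}_n}
\newcommand{\Srec}{\widehat{\bSigma}^{\square}_n}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\id}{\boldsymbol{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the subspace estimation bound\\ under triangular dithering}
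\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dirksen, Li, and Maly bounded the error of estimating a signal subspace from noisy samples that are quantized with a triangular dither. Their bound does not depend on the condition number of the signal covariance. We give a short proof of this theorem at full strength. A single net argument shows that a shifted sample covariance matrix approximates its mean in the multiplicative sense. Inverting this matrix inequality suppresses the large eigenvalues, and the subspace bound follows in a few lines. The only probabilistic tools are the scalar inequalities of Hoeffding and Bernstein. The proof needs no regularity of the noise distribution, requires fewer samples for Gaussian signals, and also applies to rectangular dithering of bounded data.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

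Subspace methods for direction-of-arrival (DOA) estimation, such as MUSIC \cite{Sch86} and ESPRIT \cite{RK89}, start from noisy snapshots
\begin{equation}
\label{eq:samples}
    \by_k=\bx_k+\be_k, \qquad k\in[n],
\end{equation}
of signals $\bx_k$ that lie in an unknown $s$-dimensional subspace of $\C^p$. They estimate this subspace by the leading eigenspace of a sample covariance matrix and read off the directions from the estimate. In a digital receiver, the snapshots are available only after quantization.

Dirksen, Li, and Maly \cite{DLM25} analyzed this procedure for a uniform quantizer of resolution $\mu$ with a triangular dither. Let $\nu^2$ be the noise variance and $\SigmaX$ the signal covariance. Their main theorem \cite[Theorem 2.10]{DLM25} bounds the sine of the largest angle between the true and the estimated subspace by a multiple of
\[
    \eta(1+\eta)\sqrt{\frac pn}, \qquad\text{where}\qquad \eta^2=\frac{\nu^2+\mu^2}{\lambda_s(\SigmaX)}.
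\]
The difficulty is that $\lambda_1(\SigmaX)$ must not appear. The operator norm error of the sample covariance contains a signal--noise cross term that grows like $\sqrt{\lambda_1(\SigmaX)}$. A direct use of the Davis--Kahan theorem \cite{DK70} therefore loses the square root of the condition number.

We avoid this loss by working with the matrix $\bW=\SigmaX+\lambda_s(\SigmaX)\id$. The cross term is large only in directions in which $\bW$ is large, so the error is small \emph{relative} to $\bW$. A small relative error in $\bW$ is a small operator norm error in $\bW^{-1}$, and the spectral gap of $\bW^{-1}$ is at least half its norm. Hence the Davis--Kahan argument loses nothing when it is applied to the inverse.

\subsection{Contribution and Outline}

The contributions of this note are as follows.
\begin{enumerate}[(i)]
    \item We prove both parts of \cite[Theorem 2.10]{DLM25}, for real and complex data and in the full range of parameters, see Theorem \ref{thm:main}. The proof consists of three short lemmas, which are listed in Table \ref{table:overview}. It uses no result of \cite{DLM25} and does not invoke any subspace perturbation, random matrix, or dithering theorem.
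    \item On the way we obtain the high-probability version \cite[Theorem 5.3]{DLM25} of the Cai--Zhang bound \cite[Theorem 3]{CZ18}, see Corollary \ref{cor:denoising}.
    \item We show that the same lemmas give a bound of the same form for rectangular dithering of bounded data, see Corollary \ref{cor:rect}.
\end{enumerate}

\begin{table}[h]
\centering
\caption{The steps of the proof and what they replace}
\label{table:overview}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
Step & Here & In \cite{DLM25} \\
\hline\hline
Quantization noise & Lemma \ref{lem:noise} & Lemma 2.8, using \cite[Theorems 1 and 2]{GS93} \\
\hline
Perturbation & Lemma \ref{lem:perturb} & Proof of Theorem 5.3, using \cite[Proposition 1]{CZ18} \\
\hline
Concentration & Lemma \ref{lem:conc} & Lemmas 5.4, 5.5, and 5.6 \\
\hline
Gaussian signals & Lemma \ref{lem:conc} again & Lemmas 5.7 and 5.8, using \cite{KM15} \\
\hline
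\end{tabular}
\end{table}

Sections \ref{sec:RelatedWork} and \ref{sec:Notation} cover earlier work and notation. The results are stated in Section \ref{sec:Results} and proved in Section \ref{sec:Proofs}.

\subsection{Related work}
\label{sec:RelatedWork}

For noise with i.i.d.\ entries, the rate in question is due to Cai and Zhang \cite{CZ18}. It was brought to MUSIC and ESPRIT in \cite{LZGL22}. The proof in \cite{DLM25} adapts that of \cite{CZ18}. It feeds three separate tail estimates, for two singular values and a projected block of the data matrix, into a perturbation inequality from \cite{CZ18}. Gaussian signals are then handled by the small-ball method \cite{KM15}.

Another way around the condition number is used by Zhou and Chen \cite{ZC23} for heteroskedastic noise. It passes through an intermediate matrix, obtained by adding to the signal the part of the noise that lies in its row space. In the present model this route needs two norm estimates for the noise, a singular value bound for the intermediate matrix, and two perturbation steps. We need one norm estimate and one perturbation step. A recent analysis of ESPRIT that includes Gaussian white noise is \cite{HL26}.

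The ingredients of our proof have well-known precedents. Closest in spirit is the work of Rudi, Canas, and Rosasco \cite{RCR14}, who measure the covariance error relative to a regularized covariance in order to bound a weighted subspace distance for noiseless samples. See \cite{OR19} for more on estimates of this form. Eigenspace bounds under relative perturbations are classical in numerical linear algebra \cite{Li98,MV98} and have been developed for covariance operators in \cite{JW20}. Ipsen \cite{Ips98} stresses that many relative bounds can be derived from absolute ones. Lemma \ref{lem:perturb} belongs to this family, and its last step is the residual argument of \cite{DK70}. Lemma \ref{lem:conc} is proved by the usual net argument \cite[Section 4.6]{Ver18}. The moments of the triangularly dithered quantizer are classical \cite{GS93}, and treating $\bq_k^\triangle-\bx_k$ as the noise is taken from \cite{DLM25}. What we add is the observation that, with the shift $\lambda_s(\SigmaX)$, these tools give the whole theorem directly.

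\subsection{Notation}
\label{sec:Notation}

Let $[n]=\{1,\dots,n\}$ and $\F\in\{\R,\C\}$, and set $c_\R=1$ and $c_\C=2$. The letter $C$ denotes a positive absolute constant that may change between occurrences.

\textbf{Scalar valued functions.} A function on $\R$ is applied to a vector entry by entry, and to real and imaginary parts separately if $\F=\C$. We call these $c_\F p$ numbers the \emph{real coordinates} of a vector in $\F^p$.

\textbf{Matrix calculus.} We write $\|\cdot\|$ for the operator norm, $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a Hermitian matrix, and $\preceq$ for the semidefinite order. The notation $\pm\bA\preceq\bB$ means $-\bB\preceq\bA\preceq\bB$. Recall that if $\bA$ is positive definite and $\bA\preceq\bB$, then $\lambda_j(\bA)\le\lambda_j(\bB)$ for all $j$ and $\bB^{-1}\preceq\bA^{-1}$. A \emph{leading basis} of a Hermitian matrix is a $p\times s$ matrix of orthonormal eigenvectors for its $s$ largest eigenvalues, with ties broken arbitrarily. The sine-theta distance between two such bases is
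\[
    \dist(\hat\bU,\bU)=\|\hat\bU\hat\bU^*-\bU\bU^*\|=\|(\id-\bU\bU^*)\hat\bU\|\le 1 .
\]

\textbf{Probability.} Let $\|Z\|_{\psi_2}=\inf\{r>0:\E e^{|Z|^2/r^2}\le2\}$. If $|Z|\le b$, then $\|Z\|_{\psi_2}\le 2b$. A centered random vector $\be\in\R^p$ is \emph{$K$-subgaussian} if $\|\bb^*\be\|_{\psi_2}\le K\|\bb^*\be\|_{L^2}$ for all $\bb\in\R^p$. A complex vector is $K$-subgaussian if its real and imaginary parts are. We may and do assume $K\ge1$.

We use three textbook facts, in which $Z_1,\dots,Z_n$ are independent and $u>0$.
\begin{enumerate}
    \item[(H)] \emph{Hoeffding's inequality} \cite[Proposition 2.6.1 and Theorem 2.6.2]{Ver18}. If the $Z_k$ are real and centered and $V=\sum_k\|Z_k\|_{\psi_2}^2$, then $\|\sum_kZ_k\|_{\psi_2}\le C\sqrt V$, and $|\sum_kZ_k|\le C\sqrt{uV}$ with probability at least $1-2e^{-u}$.
    \item[(B)] \emph{Bernstein's inequality} \cite[Lemma 2.7.6 and Theorem 2.8.1]{Ver18}. If $\|Z_k\|_{\psi_2}\le M$ for all $k$, then $|\sum_k(|Z_k|^2-\E|Z_k|^2)|\le CM^2(\sqrt{nu}+u)$ with probability at least $1-2e^{-u}$.
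    \item[(N)] The unit sphere of $\F^p$ has a $\frac14$-net $\mathcal N$ with at most $9^{2p}$ points \cite[Corollary 4.2.13]{Ver18}. Every Hermitian $\bH$ satisfies $\|\bH\|\le2\max_{\bv\in\mathcal N}|\bv^*\bH\bv|$, because passing from a unit vector to the nearest point of $\mathcal N$ changes the quadratic form by at most $\frac12\|\bH\|$.
\end{enumerate}

\section{Subspace identification from quantized observations}
\label{sec:Results}

We consider the samples \eqref{eq:samples} under the following hypotheses.

\begin{assumption}
\label{assump:main}
\begin{enumerate}[(i)]
    \item The signals $\bx_1,\dots,\bx_n\in\F^p$ are either
    \begin{enumerate}
        \item[(d)] deterministic, in which case $\SigmaX:=\frac1n\sum_k\bx_k\bx_k^*$, or
        \item[(s)] i.i.d.\ centered Gaussian with covariance $\SigmaX$, and circularly symmetric if $\F=\C$.
    \end{enumerate}
    In both cases $\SigmaX$ has rank $s\ge1$, and $\bU$ denotes a leading basis of $\SigmaX$.
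    \item The noise vectors $\be_k$ are i.i.d., centered, and $K$-subgaussian, with $\E\be_k\be_k^*=\nu^2\id$.
    \item All signals, noise vectors, and dithers are independent.
\end{enumerate}
\end{assumption}

\subsection{Triangular dithering}

For $\mu>0$, let $Q_\mu(y)=2\mu(\lfloor y/(2\mu)\rfloor+\frac12)$. The real coordinates of the dithers $\btau_k^\triangle\in\F^p$ are independent, and each is the sum of two independent uniform variables on $(-\mu,\mu)$. The quantized samples and their sample covariance matrix are
\[
    \bq_k^\triangle=Q_\mu(\by_k+\btau_k^\triangle), \qquad \Stri=\frac1n\sum_{k=1}^n\bq_k^\triangle(\bq_k^\triangle)^*.
\]
The quantizer enters the proof only through the next lemma, which is proved in Section \ref{sec:proofnoise}.

\begin{lemma}
\label{lem:noise}
Under Assumption \ref{assump:main} with deterministic signals, the vectors $\bxi_k=\bq_k^\triangle-\bx_k$ are independent and centered. They satisfy $\E\bxi_k\bxi_k^*=(\nu^2+c_\F\mu^2)\id$ and
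\[
    \|\bw^*\bxi_k\|_{\psi_2}\le C(K\nu+\mu)\|\bw\|_2 \qquad\text{for all }\bw\in\F^p.
\]
\end{lemma}

We can now state the theorem of Dirksen, Li, and Maly in a slightly stronger form. Its proof is in Section \ref{sec:proofmain}.

\begin{theorem}
\label{thm:main}
There are absolute constants $C_1,C_2>0$ with the following property. Let Assumption \ref{assump:main} hold, let $\bU_n^\triangle$ be a leading basis of $\Stri$, and let $\alpha\ge K^4$. Then
\begin{equation}
\label{eq:main}
    \dist(\bU_n^\triangle,\bU)\le\min\left\{1,\;C_1\sqrt{\frac{\nu^2+\mu^2}{\lambda_s(\SigmaX)}}\left(1+\sqrt{\frac{\nu^2+\mu^2}{\lambda_s(\SigmaX)}}\right)\sqrt{\frac{\alpha p}{n}}\right\}
\end{equation}
\begin{enumerate}[(i)]
    \item with probability at least $1-e^{-\alpha p/K^4}$ if the signals are deterministic;
    \item with probability at least $1-e^{-\alpha p/K^4}-e^{-n/C_2}$ if the signals are Gaussian and $n\ge C_2s$.
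\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.10]{DLM25}, the bound \eqref{eq:main} is stated for $\alpha\ge\alpha_K$. The failure probability there is $e^{-c_K\alpha p}$ in (i) and $3e^{-c_K\min\{\alpha p,n\}}$ in (ii), and part (ii) assumes $n\ge C_2\sum_{j\le s}\lambda_j(\SigmaX)/\lambda_s(\SigmaX)$. The last ratio is at least $s$, so Theorem \ref{thm:main} contains that statement with $\alpha_K=K^4$ and $c_K=\min\{K^{-4},C_2^{-1}\}$. We do not need the regularity of the noise in \cite[Assumption 2.7]{DLM25}, nor the independence of its real and imaginary parts. The theorem is the only probabilistic input to the ESPRIT guarantee \cite[Theorem 3.4]{DLM25}.
\end{remark}

\subsection{Relative error bounds}

Theorem \ref{thm:main} rests on one deterministic and one probabilistic lemma, proved in Sections \ref{sec:proofperturb} and \ref{sec:proofconc}. The conclusion of the second is the hypothesis of the first.

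\begin{lemma}
\label{lem:perturb}
Let $\bA\in\F^{p\times p}$ be positive semidefinite of rank $s$. Let $\hat\bA$ be Hermitian with
\[
    \pm(\hat\bA-\bA)\preceq\delta\,\big(\bA+\lambda_s(\bA)\id\big).
\]
Then any leading bases $\bU$ of $\bA$ and $\hat\bU$ of $\hat\bA$ satisfy $\dist(\hat\bU,\bU)\le4\delta$.
\end{lemma}

\begin{lemma}
\label{lem:conc}
Let $\bx_1,\dots,\bx_n\in\F^p$ be deterministic. Let $\bxi_1,\dots,\bxi_n\in\F^p$ be independent and centered, with $\|\bw^*\bxi_k\|_{\psi_2}\le L\|\bw\|_2$ for all $\bw\in\F^p$. For $\rho>0$ and $t\ge p$, set
\[
    \bA=\frac1n\sum_{k=1}^n\bx_k\bx_k^*,\qquad
    \bS=\frac1n\sum_{k=1}^n(\bx_k+\bxi_k)(\bx_k+\bxi_k)^*,\qquad
    \epsilon=\frac{L}{\sqrt\rho}\left(1+\frac{L}{\sqrt\rho}\right)\sqrt{\frac tn}.
\]
Then, with probability at least $1-e^{-t}$,
\[
    \pm(\bS-\E\bS)\preceq C(\epsilon+\epsilon^2)\,(\bA+\rho\id).
\]
\end{lemma}

\begin{corollary}
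\label{cor:denoising}
In Lemma \ref{lem:conc}, suppose that $\bA$ has rank $s$, that $\rho=\lambda_s(\bA)$, and that $\E\bxi_k\bxi_k^*=\sigma^2\id$ for all $k$. Then, with probability at least $1-e^{-t}$, leading bases $\bU$ of $\bA$ and $\hat\bU$ of $\bS$ satisfy $\dist(\hat\bU,\bU)\le C\epsilon$.
\end{corollary}

\begin{remark}
Take isotropic $K$-subgaussian noise, $t=\alpha p/K^4$, and $\bX=[\bx_1\cdots\bx_n]$ with $s$-th singular value $\sigma_s(\bX)$. Then $L\le 4K$ by \eqref{eq:epsi} below, and $\rho=\sigma_s^2(\bX)/n$. Corollary \ref{cor:denoising} gives
\[
    \dist^2(\hat\bU,\bU)\le \frac{C\alpha p\,(\sigma_s^2(\bX)+n)}{\sigma_s^4(\bX)},
\]
which is \cite[Theorem 5.3]{DLM25}.

The choice of $\rho$ matters here. It may seem more natural to measure the error relative to $\E\bS=\bA+\sigma^2\id$. But for $n<p$ the matrix $\bS$ is singular, so that relative error is at least one, although the subspace can still be estimated well if $\lambda_s(\bA)$ is large. The choice $\rho=\lambda_s(\bA)$ covers all $n$ and $t\ge p$ at once.
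\end{remark}

\subsection{Comparison with rectangular dithering}

The second quantizer studied in \cite{DLM25} goes back to \cite{DMR22}. It records $\bq_k^\square=\sign(\by_k+\btau_k^\square)$ and $\dot\bq_k^\square=\sign(\by_k+\dot\btau_k^\square)$, where all real coordinates of the dithers are independent and uniform on $[-\lambda,\lambda]$. The associated estimator is
\[
    \Srec=\frac{\lambda^2}{2n}\sum_{k=1}^n\Big(\bq_k^\square(\dot\bq_k^\square)^*+\dot\bq_k^\square(\bq_k^\square)^*\Big).
\]

\begin{corollary}
\label{cor:rect}
Let Assumption \ref{assump:main} hold with deterministic signals, and suppose that the real coordinates of every $\by_k$ lie in $[-\lambda,\lambda]$ almost surely. Let $\alpha\ge K^4$. Then, with probability at least $1-2e^{-\alpha p/K^4}$, a leading basis of $\Srec$ satisfies \eqref{eq:main} with $\lambda$ in place of $\mu$ and a suitable absolute constant $C_1$.
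\end{corollary}

The proof is in Section \ref{sec:proofrect}. In this setting, neither quantizer pays for the condition number. The two bounds differ in that $\lambda$ must cover the range of the data, whereas $\mu$ can be reduced by spending more bits. The result on rectangular dithering in \cite[Theorem 2.4]{DLM25} also allows unbounded data, random signals, and covariances of full rank. We do not treat those cases of it.

\section{Proofs}
\label{sec:Proofs}

\subsection{Proof of Lemma \ref{lem:noise}}
\label{sec:proofnoise}

Fix $y\in\R$ and write $y=Q_\mu(y)+2\mu h$ with $h\in[-\frac12,\frac12)$. If $\tau$ is a scalar triangular dither, then $T=\tau/(2\mu)$ has density $1-|r|$ on $[-1,1]$. We have $Q_\mu(y+\tau)=Q_\mu(y)+2\mu J$, where
\[
    J=\lfloor h+T+\tfrac12\rfloor\in\{-1,0,1\},\qquad \P(J=\pm1)=\tfrac12\big(\tfrac12\pm h\big)^2.
\]
Thus $\E J=h$ and $\E J^2=h^2+\frac14$. For every $y$, the error $Q_\mu(y+\tau)-y=2\mu(J-h)$ therefore has mean zero, variance $\mu^2$, and modulus at most $3\mu$.

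Now write $\bxi_k=\be_k+\bgamma_k$ with $\bgamma_k=\bq_k^\triangle-\by_k$. The $\bxi_k$ are independent because the pairs $(\be_k,\btau_k^\triangle)$ are. Given $\be_k$, the real coordinates of $\bgamma_k$ are independent and have the three properties just found. This gives $\E\bxi_k=\0$ and $\E\bxi_k\bxi_k^*=(\nu^2+c_\F\mu^2)\id$.

Applying (H) to the real and imaginary parts of $\bw^*\bgamma_k$ gives $\|\bw^*\bgamma_k\|_{\psi_2}\le C\mu\|\bw\|_2$ conditionally on $\be_k$. Averaging the exponential moment over $\be_k$ shows that this also holds unconditionally. Finally, for real $\bb$, both $\bb^*\Re\be_k$ and $\bb^*\Im\be_k$ have $\psi_2$-norm at most $K\|\bb^*\be_k\|_{L^2}=K\nu\|\bb\|_2$. Splitting $\bw$ and $\be_k$ into real and imaginary parts yields
\begin{equation}
\label{eq:epsi}
    \|\bw^*\be_k\|_{\psi_2}\le4K\nu\|\bw\|_2,
\end{equation}
and the triangle inequality completes the proof. \qed

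\subsection{Proof of Lemma \ref{lem:perturb}}
\label{sec:proofperturb}

Let $d=\dist(\hat\bU,\bU)$. We may assume $\lambda_s(\bA)=1$ by scaling, and $\delta<1$ since $d\le1$. Put $\bW=\bA+\id$ and $\hat\bW=\hat\bA+\id$. The hypothesis says that $(1-\delta)\bW\preceq\hat\bW\preceq(1+\delta)\bW$, and inverting gives $(1+\delta)^{-1}\bW^{-1}\preceq\hat\bW^{-1}\preceq(1-\delta)^{-1}\bW^{-1}$. Since $\lambda_s(\bW)=2$ and $\bW^{-1}\preceq\id$, it follows that
\[
    \lambda_s(\hat\bW)\ge2(1-\delta)\qquad\text{and}\qquad\|\hat\bW^{-1}-\bW^{-1}\|\le\frac{\delta}{1-\delta}.
\]
We have $\hat\bW^{-1}\hat\bU=\hat\bU\bD$ for a diagonal matrix $\bD$ with $\|\bD\|=1/\lambda_s(\hat\bW)$. The projection $\bP=\id-\bU\bU^*$ satisfies $\bP\bA=\0$, so $\bP=\bP\bW^{-1}$. Therefore
\[
    \bP\hat\bU=\bP\bW^{-1}\hat\bU=\bP\hat\bU\bD+\bP(\bW^{-1}-\hat\bW^{-1})\hat\bU.
\]
Taking norms gives $d\le\frac{d}{2(1-\delta)}+\frac{\delta}{1-\delta}$, that is, $d\le2\delta(1+d)\le4\delta$. \qed

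\subsection{Proof of Lemma \ref{lem:conc} and Corollary \ref{cor:denoising}}
\label{sec:proofconc}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $\bW=\bA+\rho\id$ and $\bH=\bW^{-1/2}(\bS-\E\bS)\bW^{-1/2}$. We must show that $\|\bH\|\le C(\epsilon+\epsilon^2)$. Fix a unit vector $\bv$, and set $\bw=\bW^{-1/2}\bv$, $a_k=\bw^*\bx_k$, and $Z_k=\bw^*\bxi_k$. The identity
\[
    1=\bw^*\bW\bw=\frac1n\sum_{k=1}^n|a_k|^2+\rho\|\bw\|_2^2
\]
shows both that $\sum_k|a_k|^2\le n$ and that $\|Z_k\|_{\psi_2}\le M:=L/\sqrt\rho$. Since $\E Z_k=0$,
\[
    \bv^*\bH\bv=\frac2n\sum_{k=1}^n\Re(\overline{a_k}Z_k)+\frac1n\sum_{k=1}^n\big(|Z_k|^2-\E|Z_k|^2\big).
\]
Apply (H) to the first sum and (B) to the second, with $u=7t$. With probability at least $1-4e^{-7t}$,
\[
    |\bv^*\bH\bv|\le C\left(M\sqrt{\frac tn}+M^2\sqrt{\frac tn}+M^2\frac tn\right)\le C(\epsilon+\epsilon^2).
\]
A union bound over the net in (N) finishes the proof, because $4\cdot9^{2p}\le e^{6p}\le e^{6t}$.
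\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:denoising}]
We may assume $\epsilon\le1$, since the distance is at most one. The matrix $\hat\bA=\bS-\sigma^2\id$ has the same leading bases as $\bS$, and $\hat\bA-\bA=\bS-\E\bS$. On the event of Lemma \ref{lem:conc}, Lemma \ref{lem:perturb} therefore applies with $\delta=C\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}

\textit{Proof of (i):} Let $\eta^2=(\nu^2+\mu^2)/\lambda_s(\SigmaX)$. By Lemma \ref{lem:noise}, Corollary \ref{cor:denoising} applies to $\bA=\SigmaX$ and $\bS=\Stri$, with $L/\sqrt\rho\le CK\eta$. For $t=\alpha p/K^4\ge p$ it gives, with probability at least $1-e^{-t}$,
\[
    \dist(\bU_n^\triangle,\bU)\le CK^2\eta(1+\eta)\sqrt{\frac tn}=C\eta(1+\eta)\sqrt{\frac{\alpha p}{n}}.
\]

\noindent\textit{Proof of (ii):} Write $\bx_k=\bB\bg_k$, where $\bB\in\F^{p\times s}$ satisfies $\bB\bB^*=\SigmaX$ and the $\bg_k$ are independent standard Gaussian vectors in $\F^s$. Apply Lemma \ref{lem:conc} in dimension $s$ with zero signals, noise $\bg_k$, $L=2$, $\rho=1$, and $t=n/C_2\ge s$. Then $\epsilon=6/\sqrt{C_2}$. If $C_2$ is a large enough absolute constant, we obtain $\frac1n\sum_k\bg_k\bg_k^*\succeq\frac12\id$ with probability at least $1-e^{-n/C_2}$.

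On this event, the matrix $\frac1n\sum_k\bx_k\bx_k^*=\bB\big(\frac1n\sum_k\bg_k\bg_k^*\big)\bB^*$ has the same range as $\SigmaX$, and its $s$-th eigenvalue is at least $\frac12\lambda_s(\SigmaX)$. The noise and the dithers are independent of the signals, so we may condition on the signals and apply (i). This gives \eqref{eq:main} with twice the constant of part (i). \qed

\subsection{Proof of Corollary \ref{cor:rect}}
\label{sec:proofrect}

If $|y|\le\lambda$ and $\tau$ is uniform on $[-\lambda,\lambda]$, then $\E[\lambda\sign(y+\tau)]=y$. Given $\be_k$, the real coordinates of $\bgamma_k=\lambda\bq_k^\square-\by_k$ and $\dot\bgamma_k=\lambda\dot\bq_k^\square-\by_k$ are thus independent, centered, and bounded by $2\lambda$. In particular, $\E\Srec=\SigmaX+\nu^2\id$. By polarization,
\[
    \Srec=\frac1n\sum_{k=1}^n\bm_k\bm_k^*-\frac1n\sum_{k=1}^n\bd_k\bd_k^*,\qquad
    \bm_k=\bx_k+\be_k+\frac{\bgamma_k+\dot\bgamma_k}{2},\qquad \bd_k=\frac{\bgamma_k-\dot\bgamma_k}{2}.
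\]
By the last paragraph of Section \ref{sec:proofnoise}, the vectors $\bm_k-\bx_k$ and $\bd_k$ satisfy the noise hypothesis of Lemma \ref{lem:conc} with $L=C(K\nu+\lambda)$. Apply that lemma to both sums, the second with zero signals, taking $\rho=\lambda_s(\SigmaX)$ and $t=\alpha p/K^4$. With probability at least $1-2e^{-t}$,
\[
    \pm\big(\Srec-\nu^2\id-\SigmaX\big)\preceq C(\epsilon+\epsilon^2)(\SigmaX+\rho\id).
\]
By Lemma \ref{lem:perturb} and the trivial bound, the distance is at most $C\epsilon$. Estimating $\epsilon$ as in the proof of Theorem \ref{thm:main}(i), with $\lambda$ in place of $\mu$, gives the claim. \qed

\end{document}
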